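\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{main}{Theorem}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\begin{document}

\title{A homological recipe for trace fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudo-Anosov, mapping class groups, trace field}

\begin{abstract}
A real number field is the trace field of a pseudo-Anosov mapping class with orientable foliations in genus $g$ if and only if its degree is at most $g$.
\end{abstract}

\maketitle

\section{Introduction}

We determine, for each genus, which number fields are trace fields of pseudo-Anosov mapping classes with orientable foliations. Every field is realized by a product of at most seven multitwists. For background on mapping class groups, see \cite{fm}.

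Let $S$ be a closed oriented surface of genus $g\ge2$, and let
\[ \Psi:\Mod(S)\to\Sp(2g,\Z) \]
be the action on $H_1(S,\Z)$. The \emph{trace field} of a pseudo-Anosov $f\in\Mod(S)$ with dilatation $\lambda$ is $\Q(\lambda+\lambda^{-1})\subset\R$. If the foliations of $f$ are orientable, then $\lambda$ or $-\lambda$ is the eigenvalue of $\Psi(f)$ of largest modulus. The characteristic polynomial of $\Psi(f)$ is palindromic of degree $2g$, so the trace field has degree at most $g$. We show that there is no other restriction.

\begin{main}
A number field $K\subset\R$ is the trace field of a pseudo-Anosov element of $\Mod(S)$ with orientable foliations if and only if $[K:\Q]\le g$.
\end{main}

By a theorem of Kenyon--Smillie, the trace field of $f$ is also the field generated by the traces of the whole Veech group of the associated translation surface \cite{ks}. So the theorem also lists the trace fields of the Veech groups in genus $g$ that contain a hyperbolic element.

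The possible \emph{degrees} of trace fields are known. Strenner showed that they are $1,\dots,3g-3$ for arbitrary pseudo-Anosovs \cite{st}, and Lanneau--Liechti showed that each of $1,\dots,g$ occurs in every component of every stratum of abelian differentials \cite{ll}. These results do not prescribe the field. Pankau realized every totally real field \cite{pa}, and Kenyon's realization of the cubic Pisot numbers of norm one gives every real cubic field \cite{ke}. These results do not prescribe the surface. We do not attempt a fuller survey, but we point out two difficulties in prescribing both. First, Thurston's construction \cite{th} gives only totally real trace fields, by Hubert--Lanneau \cite{hl}. Second, Baik--Rafiqi--Wu showed that in a fixed large genus almost none of the candidate polynomials come from pseudo-Anosovs with orientable foliations \cite{brw}. The generator of $K$ must therefore be chosen with care.

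\p{Statement of the construction.} Like Margalit--Spallone \cite{ms}, we pass from polynomials to matrices to mapping classes. We view $S$ as a branched double cover of a square torus, and take
\[ f=T_{\alpha}^{\,m}\;A'B'\;T_{\beta_2}^{\,m_2}\,T_{\beta_1}^{\,m_1}\;B^{-1}A^{-1}. \]
Here $A$ and $A'$ are multitwists about horizontal curves, $B$ and $B'$ are multitwists about vertical curves, and the other three factors are powers of Dehn twists. The last six factors depend only on $g$ and the degree of $K$. The first is computed from the minimal polynomial of a generator $w$ of $K$ with $|w|$ a Pisot number, and the dilatation satisfies
\[ \lambda+\lambda^{-1}=w^2+2. \]

\p{Questions.} Margalit--Spallone construct cosets of the Torelli group $\ker\Psi$ that consist of pseudo-Anosovs. They ask whether these contain elements with orientable foliations, as a way into the dilatation spectrum of $\Mod(S)$. When $K$ has degree $g$ and $|w|$ is large, our $f$ satisfies their homological criterion. So every real field of degree $g$ arises from a coset that consists of pseudo-Anosovs and has an orientable representative. We do not decide the question for their particular cosets. We also do not know whether every real field of degree at most $3g-3$ occurs on $S$ once nonorientable foliations are allowed.

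\section{The orientability criterion}

In this section we give a condition under which a product of multitwists is pseudo-Anosov with orientable foliations. It is a ping-pong argument in the spirit of Thurston \cite{th} and Penner \cite{pe}. Its useful feature is that some of the twisting curves may have any primitive homology class in an open cone.

We write $\ip{\cdot}{\cdot}$ for algebraic intersection, and $T_a$ for the transvection $x\mapsto x+\ip{a}{x}a$. The handedness of Dehn twists is chosen so that the twist $T_\alpha$ about a curve in the class $a$ induces $T_a$.

\p{The surface.} Tile the torus $\R^2/(2g-2)\Z^2$ by unit squares. \emph{Row $j$} is the annulus $j<y<j+1$, and \emph{column $j$} is the annulus $j<x<j+1$. We take $S$ to be a double cover branched at the $2g-2$ points $(j,j)$. The monodromy around the rows is alternately trivial and nontrivial, and likewise for the columns. We choose the cover in which it is trivial around the odd rows and the even columns. Each of these lifts to two \emph{short} cylinders, and each remaining row or column lifts to one \emph{long} cylinder. The core curves are oriented rightward or upward.

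Let $A_0$ be the product of the twists about the horizontal cores, with exponent $2$ for the short ones and $1$ for the long ones. Define $B_0$ in the same way from the vertical cores.

\p{Piecewise linear foliations.} Let $\Sigma\subset S$ be the set of all corners of squares, and triangulate $S$ by cutting each square along a diagonal. In this section mapping classes are taken relative to $\Sigma$. They act on
\[ E=H_1(S-\Sigma,\R)\cong H^1(S,\Sigma;\R). \]
An element $\xi\in E$ is a simplicial cocycle, so it determines a closed $1$-form $\omega_\xi$ that is constant on each triangle.

Call $\xi$ and $\eta$ \emph{transverse} if $\omega_\xi\wedge\omega_\eta$ is nonzero, with the same sign, on all triangles. In that case $\ip{\xi}{\eta}\ne0$, and the two forms are the coordinate forms of a translation structure $S(\xi,\eta)$ with cone points in $\Sigma$. Transversality is an open condition, and the cone angles are locally constant. We say that a mapping class $\varphi$ is \emph{linear at $\xi$} if it has a representative carrying $\omega_\xi$ to $\omega_{\varphi\xi}$.

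Our source of linear maps is an observation of Thurston and Veech \cite{th,ve}. Let $\varphi=\prod T_{\alpha_i}^{n_i}$ be a multitwist whose exponents have the same sign, and set
\[ \eta=\varphi\xi-\xi=\sum n_i\ip{\alpha_i}{\xi}\alpha_i. \]

\begin{lem}\label{lem:shear}
Suppose that $\eta$ is transverse to $\xi$, and that the foliation defined by $\omega_\eta$ consists of cylinders with cores $\alpha_i$ and heights $|n_i\ip{\alpha_i}{\xi}|$, with $\Sigma$ in their boundaries. Then $\varphi$ is linear at $\xi$.
\end{lem}

\begin{proof}
The $i$th cylinder of $S(\xi,\eta)$ has modulus $|n_i|$, so $\varphi$ is represented by an affine shear. This carries $\omega_\xi$ to a linear combination of $\omega_\xi$ and $\omega_\eta$, whose class must be $\varphi\xi$.
\end{proof}

\p{Five cones.} Let $L_1\subset E$ be the line spanned by the sum of the horizontal cores, and $L_2$ the line spanned by the sum of the vertical cores. The corresponding forms are $\pm dy$ and $\pm dx$, so any two independent vectors of $E_0=L_1\oplus L_2$ are transverse. Choose distinct irrational lines $L_3,L_4,L_5\subset E_0$.

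By a \emph{cone} we mean a set $U=C\cup-C$, where $C$ is an open convex cone whose closure contains no line. We write $\overline U$ for the closure of $U$ with the origin removed. Let $P=A_0-1$ and $Q=B_0-1$, as endomorphisms of $E$.

\begin{lem}\label{lem:cones}
There are cones $U_1,\dots,U_5$ about $L_1,\dots,L_5$ such that vectors of $\overline U_i$ and $\overline U_j$ are transverse for $i\neq j$, and such that $P(\overline U_j)\subset U_1$ for $j\ne1$ and $Q(\overline U_j)\subset U_2$ for $j\neq2$.
\end{lem}

\begin{proof}
Transversality holds as soon as the cones are thin. Our choice of exponents gives $PL_j=L_1$ for $j\ne1$ and $QL_j=L_2$ for $j\ne2$. The map $-PQ$ sends $E$ into the span of the horizontal cores. Its matrix there is nonnegative, irreducible, and has positive diagonal. By the Perron--Frobenius theorem, $L_1$ is an attracting eigenline of $PQ$. So there are arbitrarily thin cones $U_1$ with $PQ(\overline U_1)\subset U_1$. Take $U_2$ slightly larger than $Q(\overline U_1)$, and then take the other three cones thin enough.
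\end{proof}

For $\xi\in\overline U_i$ and $\eta\in\overline U_j$ with $i\ne j$, the surface $S(\xi,\eta)$ has the same cone angles as the square-tiled surface, namely $2\pi$ and $4\pi$.

We say that $\varphi$ has \emph{type $i$} if, for every $j\neq i$ and every $\xi\in\overline U_j$, both $\varphi$ and $\varphi^{-1}$ are linear at $\xi$ and send $\xi$ into $U_i$.

\begin{prop}[Orientability criterion]\label{prop:crit}
Let $f=\varphi_1\cdots\varphi_r$, where $\varphi_\nu$ has type $i_\nu$, consecutive types are different, and $i_1\ne i_r$. Then the image of $f$ in $\Mod(S)$ is pseudo-Anosov with orientable foliations.
\end{prop}

\begin{proof}
The class $f$ is linear at each point of $\overline U_{i_1}$ and maps this set into $U_{i_1}$. By the Perron--Frobenius theorem for cones, it has an eigenvector $\xi\in U_{i_1}$ whose eigenvalue $\pm\lambda$ is simple and strictly largest in modulus. Likewise $f^{-1}$ has an eigenvector $\eta\in U_{i_r}$ at which it is linear. Since $\ip{\xi}{\eta}\neq0$, we have $f\eta=\pm\lambda^{-1}\eta$, and so $\lambda>1$.

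Thus $f$ multiplies the two coordinate foliations of $S(\xi,\eta)$ by $\lambda$ and $\lambda^{-1}$, up to isotopy. A quadratic differential is determined up to isotopy by its horizontal and vertical measured foliations \cite{gm}. Hence $f$ is represented by an affine map of $S(\xi,\eta)$ with hyperbolic diagonal derivative.
\end{proof}

It remains to find mapping classes of each type.

\begin{lem}\label{lem:rows}
Let $\varphi$ be any product of powers of twists about horizontal cores. Then $A_0^N\varphi$ has type $1$ for all large $N$. The analogous statement holds for vertical cores, $B_0$, and type $2$.
\end{lem}

\begin{proof}
For large $N$ all exponents are positive. For $\xi\in\overline U_j$ with $j\ne1$, the vectors $(A_0^N\varphi)^{\pm1}\xi$ and $\eta=(A_0^N\varphi)^{\pm1}\xi-\xi$ are both equal to $\pm NP\xi+O(|\xi|)$. So they lie in $U_1$. As $\eta$ is a combination of horizontal cores, $\omega_\eta$ is a multiple of $dy$ on each horizontal cylinder, and Lemma~\ref{lem:shear} applies.
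\end{proof}

The surgery in the next proof is a version of the one by which Meeks--Patrusky represent primitive classes by simple closed curves \cite{mp}. Here we must also stay inside a cone.

\begin{lem}\label{lem:curves}
For $j=3,4,5$ there is a cone $W_j\subset H_1(S,\R)$ about the image of $L_j$ with the following property. Every primitive integral class in $W_j$ is represented by a simple closed curve $\alpha$ such that all nonzero powers of $T_\alpha$ have type $j$.
\end{lem}

\begin{proof}
Take a sequence of primitive classes whose directions converge to the image of $L_j$. It is enough to treat all but finitely many terms. Their norms tend to infinity because $L_j$ is irrational. So they have integral lifts $a\in E$ whose directions converge to $L_j$.

Integrating $\omega_a$ gives a map $\pi:S\to\R/\Z$ with $\pi(\Sigma)=0$. The oriented multicurve $C(a)=\pi^{-1}(1/2)$ represents $a$. Its components are the cores of the cylinders of height one that make up $S-\pi^{-1}(0)$.

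We claim that $C(a)$ has $o(|a|)$ components. It crosses the edges of the triangulation $O(|a|)$ times, so it suffices to rule out a subsequence along which some component crosses boundedly many times. We could assume that this component has a fixed class $c$. It is a closed leaf of $\omega_a$, and $a$ is transverse to $L_1$, so $\ip{c}{a}=0$ and $\ip{c}{L_1}\neq0$. In the limit, $\ip{c}{\cdot}$ is a nonzero rational functional on $E_0$ that vanishes on the irrational line $L_j$. This is impossible.

Next we reduce the number of components. At a vertex of angle $4\pi$ there are two sectors in which $\pi$ increases and two in which it decreases. Suppose that the two increasing sectors lie in different cylinders. Raise the value of $\pi$ at this vertex continuously by $1$, interpolating linearly on the triangles. This adds a bounded integral coboundary to $a$, and does not change its class in $H_1(S,\Z)$. As long as we remain in $U_j$, the only critical points of $\pi$ are the simple saddles at the vertices of angle $4\pi$. Exactly one of them crosses the level $1/2$, and it does so once. Thus $C(a)$ changes by a band sum of two distinct components. If the two decreasing sectors lie in different cylinders, we lower the value instead.

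Suppose that neither move is available at any vertex. Then each component of the graph $\pi^{-1}(0)$ has a single cylinder above it and a single cylinder below it. Since $S$ is connected, the cylinders form one cyclic chain and their cores are all homologous. The class of $a$ in $H_1(S,\Z)$ is primitive, so there is just one cylinder.

By the claim, this process ends after $o(|a|)$ moves. It therefore never leaves $U_j$, and the directions of the new lifts, still called $a$, converge to $L_j$. Let $\alpha=C(a)$, let $m\ne0$, and let $\xi\in\overline U_i$ with $i\neq j$. By Lemma~\ref{lem:shear}, $T_\alpha^m$ is linear at $\xi$. By transversality and compactness, $|\ip{a}{\xi}|$ is at least a fixed positive multiple of $|a||\xi|$. So $\xi+m\ip{a}{\xi}a$ lies in $U_j$ once $|a|$ is large, uniformly in $m$ and $\xi$.
\end{proof}

\section{The construction}

The field $\Q$ is realized by $A_0B_0^{-1}$, which is a lift of an Anosov map of the torus. So fix a degree $d$ with $2\le d\le g$, and put $n=d-1$. There are three steps.
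\begin{enumerate}
\item We describe families of polynomials, each of which accounts for every real field of degree $d$.
\item We give a matrix $\Phi\in\Sp(2g,\Z)$ and, for each polynomial in one such family, a class $a$ in a prescribed cone so that $T_a^{\pm1}\Phi$ has the desired eigenvalues.
\item We realize a conjugate of $T_a^{\pm1}\Phi$ by a mapping class satisfying the orientability criterion.
\end{enumerate}

\subsection{Polynomials}

Fix real numbers $0<\delta'<\delta<1/2$ and $R>1$, and integers $w_0$ and $M\geq1$. The associated \emph{Pisot family} is the set of monic $p\in\Z[x]$ of degree $d$ such that
\[ p(x)\equiv(x-w_0)^d \pmod M \]
and whose roots $w_1,\dots,w_d$ satisfy $|w_1|>R$ and $|w_j-\delta|<\delta'$ for $j\geq2$.

\begin{lem}\label{lem:pisot}
Let $K\subset\R$ have degree $d$. Every Pisot family contains infinitely many polynomials with $\Q(w_1^2)=K$.
\end{lem}

\begin{proof}
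By strong approximation, the ring of integers $\mathcal O_K$ is dense in the product of the archimedean completions of $K$ other than the given one. Hence infinitely many $w\in w_0+M\mathcal O_K$ are sent within $\delta'$ of $\delta$ by all the other embeddings. Only finitely many of these have $|w|\le R$. For the rest, the characteristic polynomial of $w$ lies in the family. Also $w^2$ generates $K$, since it differs from its images under the other embeddings.
\end{proof}

\subsection{Matrices}

We first show how a transvection can be made to square the roots of a polynomial. We then build a matrix to which this applies. Finally, we make the transvection integral and move it into a cone.

\p{Squaring the roots.} Let $V$ be a rational symplectic space of dimension $2d$, and let $\Phi\in\Sp(V)$. Adjoints, denoted by $*$, are taken with respect to the symplectic form. If $G$ is self-adjoint, then $\ip{v}{Gv}=0$ for all $v$. Put
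\[ x=z+z^{-1}-2,\qquad D=\Phi+\Phi^{-1}-2, \]
and define the monic polynomial $\chi_\Phi$ by $\det(z-\Phi)=z^d\chi_\Phi(x)$. Fix a sign $k=\pm1$, and for $a\in V$ set
\[ F_a(x)=-k\ip{a}{(x-D)^{-1}\Phi a}. \]

\begin{lem}\label{lem:square}
Suppose that $s$ commutes with $\Phi$ and satisfies $s^*=-s$ and $s^2=D$. Suppose that $v\in V$ satisfies $F_v=(-1)^d/\chi_\Phi$. Let $p\in\Q[x]$ be monic with roots $w_1,\dots,w_d$, let $\varepsilon\in\Q[s]$ satisfy $\varepsilon^*\varepsilon=1$, and set $a=\varepsilon\,p(s)v$. Then
\[ \chi_{T_a^k\Phi}(x)=\prod_{j=1}^d(x-w_j^2). \]
\end{lem}

\begin{proof}
The formula for the determinant of a rank one perturbation gives
\[ \det(z-T_a^k\Phi)=\det(z-\Phi)\bigl(1-k\ip{a}{(z-\Phi)^{-1}\Phi a}\bigr). \]
We have $(z-\Phi)^{-1}\Phi=(x-D)^{-1}(\Phi-z^{-1})$, and $(x-D)^{-1}$ is self-adjoint. Therefore $\chi_{T_a^k\Phi}=(1+F_a)\chi_\Phi$.

Let $q(x)=\prod(x-w_j^2)$. Then $p(s)^*p(s)=(-1)^dq(D)$. Since $(q(x)-q(D))(x-D)^{-1}$ is polynomial in $x$, the function $F_a$ differs from $(-1)^dqF_v=q/\chi_\Phi$ by a polynomial. As $F_a$ vanishes at infinity, we get $F_a=q/\chi_\Phi-1$.
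\end{proof}

\p{A nilpotent matrix.} Write $H_1(S,\Q)=H^+\oplus H^-$ for the decomposition into eigenspaces of the deck involution. The summands are orthogonal and are preserved by $A_0$ and $B_0$. The plane $H^+\otimes\R$ is the isomorphic image of $E_0$.

For $1\le j\le 2g-2$, let $u_j\in H^-$ be the difference of the two short cores over row $j$ if $j$ is odd, and over column $j$ if $j$ is even. For a suitable choice of their signs,
\begin{equation}\label{eq:gram}
\ip{u_i}{u_j}=\begin{cases}2& i<j,\ \ j-i\text{ odd}\\ 0& j-i\text{ even.}\end{cases}
\end{equation}
Indeed, for $i$ odd and $j$ even we have $\ip{u_i}{u_j}=\pm2$. The product of these signs over the four corners of a rectangle is $-1$ to the number of branch points inside it. The function $-(-1)^{\min(i,j)}$ has the same property. So the two agree after changing the signs of some of the $u_i$, and this gives \eqref{eq:gram}.

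Let $V^-$ be the span of $u_1,\dots,u_{2n}$. For $v=\sum_{j\le 2n}v_ju_j$, put $y_j=\ip{u_j}{v}$ for $1\le j\le 2n$, and extend both sequences to $\Z$ by $v_{j+2n}=-v_j$ and $y_{j+2n}=-y_j$. Then \eqref{eq:gram} gives
\begin{equation}\label{eq:rec}
y_{j-1}-y_{j+1}=4v_j.
\end{equation}
In particular $V^-$ is symplectic, with basis $u_1,\dots,u_{2n}$. Set
\[ c_1=\dots=c_n=1,\qquad c_{n+1}=\dots=c_{2n-1}=-1,\qquad c_{2n}=0, \]
and define skew-adjoint endomorphisms of $H_1(S,\Z)$ by
\[ X=\sum_{j\text{ odd}}c_j\ip{u_j}{\cdot}u_j,\qquad Y=\sum_{j\text{ even}}c_j\ip{u_j}{\cdot}u_j,\qquad Z=X+Y, \]
where $1\le j\le 2n$. Note that $X^2=Y^2=0$.

\begin{lem}\label{lem:nilp}
On $V^-$ we have $Z^{2n}=0$, $Z^{2n-1}\ne0$, and $Z^{2n-2}YX=0$.
\end{lem}

\begin{proof}
Suppose that $Zv=\zeta v$ for a complex number $\zeta\neq0$. Extend $c_j$ with period $2n$. Then \eqref{eq:rec} reads $y_{j-1}-y_{j+1}=4c_jy_j/\zeta$. Since $c_{-j}=-c_j$ for $0\le j<n$, induction gives $y_{-j}=y_j$ for $0\le j\le n$. But $y_{n}=-y_{-n}$, so $y_n=0$. Now $y_{n-1}=y_{n+1}=-y_{1-n}=-y_{n-1}$, so $y_{n-1}=0$ too. Hence all $y_j$ vanish and $v=0$.

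So $Z$ is nilpotent. It has rank $2n-1$, and is therefore a single Jordan block. Finally, $0=Z^{2n}=(XY)^n+(YX)^n$, and the two terms have images in independent subspaces. Thus $Z^{2n-2}YX=(YX)^n=0$.
\end{proof}

\p{The matrix $\Phi$.} Let $I$ and $t$ be nonzero integers, and let $e_1,e_2\in H^+$ be integral classes with $\ip{e_1}{e_2}=I$. Define
\[ h=T_{e_2}^{k(I^2+4)}\,T_{e_1}^{-k},\qquad \Phi=h\,(1+tY)(1+tX). \]
The matrix $\Phi$ preserves both summands of $V=H^+\oplus V^-$ and is the identity on $V^\perp$. We restrict attention to $V$. On $H^+$ the operator $D$ is the scalar
\[ \Delta=I^2(I^2+4)=(I^2+2)^2-4, \]
and on $V^-$ it is $t^2Z^2$. So $\chi_\Phi=(x-\Delta)x^n$. Moreover $4+D$ has a square root in $\Q[D]$, equal to $I^2+2$ on $H^+$ and given by the finite binomial series on $V^-$. The operator
\[ s=(\Phi-\Phi^{-1})(4+D)^{-1/2} \]
is rational, commutes with $\Phi$, and satisfies $s^*=-s$ and $s^2=D$.

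\begin{lem}\label{lem:vector}
Given $I$ and $k$, one can choose $t$, independently of $e_1$ and $e_2$, so that there is a vector $v=s^{-d}e_1+v^-$, with $v^-\in V^-$, for which $F_v=(-1)^d/\chi_\Phi$ and $s^dv$ is integral.
\end{lem}

\begin{proof}
We have $-k\ip{e_1}{he_1}=\Delta$, so $F_{s^{-d}e_1}=(-1)^d\Delta^{-n}/(x-\Delta)$. This is the polar part of $(-1)^d/\chi_\Phi$ at $\Delta$. To match the polar part at $0$, we need
\[ \ip{v^-}{D^j\Phi v^-}=k(-1)^d\Delta^{j-n}\qquad(0\le j<n). \]
Write $t=t_0t_1^2$ and $v^-=t_1^{1-2n}v'$. On $V^-$ we have $\Phi=1+tZ+t^2YX$, so the equations become
\begin{equation}\label{eq:system}
\ip{v'}{Z^{2j}(Z+tYX)v'}=\kappa_j\,t_1^{4(n-1-j)},\qquad \kappa_j=k(-1)^d\Delta^{j-n}t_0^{-2j-1}.
\end{equation}
By Lemma~\ref{lem:nilp}, the symmetric form $\ip{\cdot}{Z^{2n-1}\cdot}$ is nonzero. Choosing the integer $t_0$ in the appropriate square class, we find $v''\in V^-$ with $\ip{v''}{Z^{2n-1}v''}=\kappa_{n-1}$. Now try
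\[ v'=(1+g_1Z^2+\dots+g_{n-1}Z^{2n-2})v''. \]
The operator $Z^2$ is self-adjoint and commutes with $X$ and $Y$. By Lemma~\ref{lem:nilp}, equation \eqref{eq:system} holds for $j=n-1$. For $j=n-1-i$ with $i\geq1$, it says that $2\kappa_{n-1}g_i$ equals a certain polynomial in $t_1,g_1,\dots,g_{i-1}$. So there is a solution with all $g_i\in\Q[t_1]$.

On $V^-$ the operator $s$ is a polynomial in $t$ without constant term. As $2d+1-2n=3$, the vector $s^dv^-$ is $t_1^3$ times a polynomial in $t_1$ with rational coefficients. It is integral when $t_1$ is sufficiently divisible, and then so is $s^dv=e_1+s^dv^-$.
\end{proof}

\p{Moving into a cone.} Fix $t$ and $v$ as in Lemma~\ref{lem:vector}. We now use the freedom to choose $\varepsilon$ in Lemma~\ref{lem:square}.

\begin{prop}\label{prop:matrix}
Let $W\subset H_1(S,\R)$ be a cone containing a vector $y\in H^+\otimes\R$ with $k\ip{y}{hy}>0$. There is a Pisot family such that, for each of its members $p$, there is an integral class $a\in W$ with
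\[ \det(z-T_a^k\Phi)=(z-1)^{2g-2d}\prod_{j=1}^d\bigl(z^2-(w_j^2+2)z+1\bigr) \]
on $H_1(S,\Z)$.
\end{prop}

\begin{proof}
We take $a=\varepsilon\,p(s)v$, where
\begin{equation}\label{eq:eps}
\varepsilon=\prod_{i}\frac{r_i+s}{r_i-s}
\end{equation}
for finitely many rational numbers $r_i$ with $|r_i|>\sqrt\Delta$. Since $\varepsilon^*\varepsilon=1$, Lemma~\ref{lem:square} gives the characteristic polynomial. We must arrange that $a$ lies in $W$ and is integral.

\smallskip\noindent\emph{Step 1: real parameters.} Let $\mathfrak g$ be the space of odd real polynomials in $s$, viewed as operators on $V\otimes\R$. The path
\[ \rho\mapsto\log\frac{1+\rho s}{1-\rho s}=2\Bigl(\rho s+\frac{\rho^3s^3}{3}+\cdots\Bigr),\qquad|\rho|<1/\sqrt\Delta, \]
is symmetric about $0$, and its velocity vectors span $\mathfrak g$. So the finite sums of its points form a subgroup of $\mathfrak g$ with nonempty interior, which must be all of $\mathfrak g$. Thus every element of $\exp\mathfrak g$ has the form \eqref{eq:eps} with real $r_i$. The projections onto $H^+$ and $V^-$ are polynomials in $s^2$, so we may specify such an element separately on the two summands.

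On $H^+\otimes\R$, the quadratic form $k\ip{\cdot}{h\,\cdot}$ vanishes on the two eigenlines of $h$, and the group $\{e^{\tau s}\}$ acts transitively on the lines where it is positive. The form takes the value $1$ at $s^{-1}e_1$. We let $\varepsilon$ act here by $e^{\tau s}$, where $e^{\tau s}s^{-1}e_1$ is a multiple of $y$.

For the other summand, consider the even polynomial $(1-x^2)^n-(-x^2)^n$. It has degree $2n-2$, constant term $1$, and no roots on the imaginary axis. Collecting the roots in the right half-plane, we write it as $G(x)G(-x)$, where $G$ is real, of degree $n-1$, and $G(0)=1$. For $\delta>0$, we let $\varepsilon$ act on $V^-\otimes\R$ by
\[ G(s/\delta)\,(1-s/\delta)^{-n}. \]
Since $s^{2n}=0$ there, this operator is unipotent and satisfies $\varepsilon^*\varepsilon=1$. So its logarithm is an odd polynomial in $s$.

With these choices,
\[ \varepsilon(s-\delta)^nv=e^{\tau s}(s-\delta)^ns^{-d}e_1+(-\delta)^nG(s/\delta)v^-. \]
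As $\delta\to0$, the first term tends to $e^{\tau s}s^{-1}e_1\in W$. The second tends to $0$, because $\deg G<n$. Fix $\delta<1/2$ so small that
\begin{equation}\label{eq:open}
\varepsilon(s-\delta)^nv\in W.
\end{equation}
This remains true after a small perturbation of the $r_i$.

\smallskip\noindent\emph{Step 2: rational parameters.} Integrality below refers to the lattice $V\cap H_1(S,\Z)$. Let $\mathcal P_0$ be a finite set of primes $\ell$ outside which $s$ and $v$ are $\ell$-integral. We replace $r_1,r_2,\dots$ in turn by nearby rational numbers, keeping \eqref{eq:open}. Once $r_i$ is chosen, let $\mathcal P_i$ be the finite set of primes outside $\mathcal P_0$ at which the $i$th factor of \eqref{eq:eps} is not integral. That factor tends to $1$ $\ell$-adically as $|r_i|_\ell\to\infty$, and for $\ell\notin\mathcal P_0$ it is $\ell$-integral as soon as $|r_i|_\ell>1$. By weak approximation, we may take $r_i$ to be $\ell$-adically as large as we like at all primes of $\mathcal P_0\cup\dots\cup\mathcal P_{i-1}$. So we can arrange that the $\mathcal P_i$ are disjoint and, since $s^dv$ is integral, that $\varepsilon s^dv$ is integral at the primes of $\mathcal P_0$.

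Now consider $a=\varepsilon\,p(s)v$ for monic $p\in\Z[x]$ of degree $d$. It is integral at every prime outside the sets $\mathcal P_i$. At $\ell\in\mathcal P_0$, it is integral if $p$ is $\ell$-adically close to $x^d$. At $\ell\in\mathcal P_i$ with $i\geq1$, we have $r_i\in\Z_\ell$, and the vector $\varepsilon(s-r_i)^dv$ is $\ell$-integral because the one bad denominator cancels. So $a$ is $\ell$-integral if $p$ is $\ell$-adically close to $(x-r_i)^d$. By the Chinese remainder theorem, there are $w_0$ and $M$ such that $a$ is integral whenever $p\equiv(x-w_0)^d\pmod M$.

\smallskip\noindent\emph{Step 3: the family.} We have
\[ -a/w_1=\varepsilon\,(1-s/w_1)\prod_{j\ge2}(s-w_j)\,v. \]
If $R$ is large and $\delta'$ is small, this is close to the vector in \eqref{eq:open}, and so $a\in W$.
\end{proof}

\subsection{Mapping classes}

We now make the choices in order. From here on we also write $L_j$ for the image of that line in $H^+\otimes\R$, and we use the same letter for a mapping class and its action on homology.

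First choose primitive integral classes $b_2\in W_4\cap H^+$ and $b_1\in W_3\cap H^+$. Let $I=\ip{b_1}{b_2}$, and put $h_0=T_{b_2}^{k(I^2+4)}T_{b_1}^{-k}$. A direct computation gives
\[ k\ip{y}{h_0y}=\ip{b_1}{y}^2+(I^2+4)\bigl(kI\ip{b_1}{y}\ip{y}{b_2}-\ip{y}{b_2}^2\bigr). \]
Let $y$ span $L_2$. With $b_2$ fixed near $L_4$, we take $b_1$ near $L_3$ and so long that $|I\ip{b_1}{y}|>|\ip{y}{b_2}|$. Then we can choose the sign $k$ so that
\begin{equation}\label{eq:sign}
k\ip{y}{h_0y}>0\quad\text{for nonzero } y\in L_2.
\end{equation}
Let $\beta_1$ and $\beta_2$ be the curves that Lemma~\ref{lem:curves} provides for $b_1$ and $b_2$.

Next choose $t$ for this $I$ and $k$ by Lemma~\ref{lem:vector}. Let $\gamma'$ and $\gamma''$ be the two short cores that define $u_j$, and let $\gamma$ be the core of an adjacent parallel long cylinder. Then $\gamma$ is homologous to $\gamma'+\gamma''$, and so $T_{\gamma'}^2T_{\gamma''}^2T_\gamma^{-1}$ acts on $H_1(S,\Z)$ as $T_{u_j}$. This is a variant of the bounding triple maps of \cite{ms}. Taking products of their powers, we obtain a horizontal multitwist $\varphi_X$ inducing $1+tX$ and a vertical multitwist $\varphi_Y$ inducing $1+tY$. Set
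\[ A=A_0^N,\qquad A'=A_0^N\varphi_X,\qquad B=B_0^N,\qquad B'=B_0^N\varphi_Y. \]
By Lemma~\ref{lem:rows}, $A$ and $A'$ have type $1$, and $B$ and $B'$ have type $2$, when $N$ is large. Also $B^{-1}A^{-1}L_5$ tends to $QPL_5=L_2$ as $N\to\infty$. By \eqref{eq:sign}, we may fix $N$ so large that, in addition, $k\ip{y}{h_0y}>0$ for nonzero $y\in B^{-1}A^{-1}L_5$.

Finally, let $e_i=Bb_i$, so that $h=Bh_0B^{-1}$, and let $W=(A')^{-1}W_5$. As $A$ and $A'$ agree on $H^+$, the cone $W$ contains the nonzero vectors $y$ of $A^{-1}L_5$, and for these $k\ip{y}{hy}>0$. So Proposition~\ref{prop:matrix} applies. The most precise form of our result is the following.

\begin{main}
For $2\le d\le g$ there is a Pisot family of degree $d$ with the following property. For each of its members, with roots $w_1,\dots,w_d$, there is a pseudo-Anosov $f\in\Mod(S)$ with orientable foliations such that $\Psi(f)$ has characteristic polynomial
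\[ (z-1)^{2g-2d}\prod_{j=1}^d\bigl(z^2-(w_j^2+2)z+1\bigr). \]
Its dilatation satisfies $\lambda+\lambda^{-1}=w_1^2+2$.
\end{main}

\begin{proof}
Take the family and the class $a$ from Proposition~\ref{prop:matrix}. The class $A'a\in W_5$ is $\nu$ times a primitive class, for some integer $\nu\geq1$. Let $\alpha$ be the curve that Lemma~\ref{lem:curves} provides for this primitive class, and set
\[ f=T_\alpha^{k\nu^2}\;A'B'\;T_{\beta_2}^{k(I^2+4)}\,T_{\beta_1}^{-k}\;B^{-1}A^{-1}. \]
The factors have types $5,1,2,4,3,2,1$. By Proposition~\ref{prop:crit}, $f$ is pseudo-Anosov with orientable foliations. On $H_1(S,\Z)$, the matrix $h$ commutes with $Y$, and so
\[ (A')^{-1}fA'=T_a^k\,(1+tY)\,h\,(1+tX)=T_a^k\Phi. \]
This gives the characteristic polynomial. For $j\geq2$ we have $|w_j^2+2|<w_1^2+2$, and the dominant eigenvalue $\pm\lambda$ is real. So it is a root of the factor with $j=1$.
\end{proof}

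Together with Lemma~\ref{lem:pisot}, this proves the theorem of the introduction. It shows that each field occurs for infinitely many dilatations, and that the invariant abelian differentials may be taken to have simple zeros.

\section{Genus 3}

Genus 3 is the first case in which a trace field can fail to be totally real. Here $d=3$ and $n=2$, and $S$ is a double cover of the torus branched at four points. The Jordan chain of Lemma~\ref{lem:nilp} is
\[ u_4\mapsto 2(u_1-u_3)\mapsto-8u_2\mapsto-16(u_1+u_3)\mapsto0, \]
and the polynomial in the proof of Proposition~\ref{prop:matrix} is $G(x)=1-\sqrt2\,x$. If $x^3-ax^2+bx-c$ lies in the resulting Pisot family, then $\lambda+\lambda^{-1}-2$ is the largest root of
\[ x^3-(a^2-2b)x^2+(b^2-2ac)x-c^2. \]

Hubert--Lanneau proved that a Veech group with a hyperbolic element has no parabolic elements if its trace field is not totally real \cite{hl}. Their example in genus 3 is the Arnoux--Yoccoz surface. Combining their result with ours gives the following.

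\begin{prop}
Every cubic field with exactly one real embedding is the trace field of a Veech group in genus 3 that contains hyperbolic elements and no parabolic elements.
\end{prop}

\end{document}
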